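\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Positivity of resultants and\\ Hitchin's conjecture on primitive forms:\\ the top degree in types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}
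\maketitle

\begin{abstract}
For $\g=\fsl_n$ and $\g=\fsp_{2\ell}$, in every rank, we prove that the primitive invariant form of highest degree on $\g$ is nonzero on the largest irreducible summand of $\g$ under a principal $\fsl_2$. This is the top degree case of a conjecture of Hitchin. We express the value of the form as the Gaussian average of the resultant of a polynomial and its antipodal conjugate, and observe that this resultant never changes sign.
\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

Since the work of Kostant \cite{Ko59}, the exponents $m_1\leq \dots\leq m_\ell$ of a complex simple Lie algebra $\g$ have had two quite different descriptions. On the one hand, the algebra $(\bigwedge \g^*)^{\g}$ of invariant alternating forms, which is the cohomology of the corresponding compact group, is an exterior algebra on primitive generators of degrees $2m_i+1$. On the other hand, under the adjoint action of a principal $\fsl_2$, the Lie algebra $\g$ is a direct sum of irreducible modules of dimensions $2m_i+1$.

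A form of degree $d$ can be evaluated on a subspace of dimension $d$. In the course of his study of polyvector fields on moduli spaces of stable bundles, Hitchin proposed that this evaluation links the two descriptions directly (\cite[\S 2.2]{Hi11}; we follow the formulation of \cite[Conjecture 1.1]{BK}).

\begin{conjecture}[Hitchin]\label{conj}
Fix a principal $\fsl_2\subseteq\g$. For every nonzero primitive form $\tau\in(\bigwedge^d\g^*)^{\g}$ there is an irreducible $\fsl_2$-submodule $V\subseteq \g$ of dimension $d$ such that $\tau$ is nonzero on the line $\bigwedge^dV$.
\end{conjecture}

For $d=3$ this is the nonvanishing of the Cartan form on $\fsl_2$. Hitchin \cite{Hi22} verified further cases, among them all three degrees for $\fsl_4$, where he used transitive actions on spheres. Bushek and Kumar \cite{BK} reduced the conjecture to simply-laced Lie algebras. Recently Jia \cite{Jia} proved it for $\fsl_n$ whenever $d$ is a prime number.

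The main result of this paper concerns the highest degree, and imposes no arithmetic condition on it.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for $\fsl_n$ in degree $2n-1$, for every $n\geq 2$, and for $\fsp_{2\ell}$ in degree $4\ell-1$, for every $\ell\geq 1$.
\end{theorem}

Jia's theorem gives this statement when $2n-1$, respectively $4\ell-1$, is prime, that is, for a set of ranks of density zero. In the first two ranks it leaves out, Theorem \ref{main} supplies the only missing degree, so that the whole conjecture follows for $\fsl_5$ and $\fsp_8$ (Corollary \ref{complete}).

In fact we prove a more precise result, Theorem \ref{formula}, which gives an integral formula for the value of the form and determines its sign. It has the following elementary reformulation (Corollary \ref{cyclic}). For every $m\geq1$, with indices read modulo $2m+1$,
\[
\sum_{\sigma\in S_{2m+1}}\sgn(\sigma)\prod_{i=0}^{2m}\bigl(x_{\sigma(i+1)}-x_{\sigma(i)}\bigr)^m
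=c_m\prod_{0\leq i<j\leq 2m}(x_j-x_i),
\]
where $(-1)^{m(m+1)/2}c_m>0$. That such an identity holds with some constant $c_m$ is clear from the degrees. The problem is to exclude complete cancellation in the alternating sum.

\medskip
We sketch the three steps of the proof. Set $m=n-1$, and realize $\C^n$ as the space $W$ of polynomials of degree at most $m$. First, the primitive form of degree $2m+1$ is the average, over a Gaussian vector $f\in W$, of a form which involves only the images of $f$ under the given operators and under their adjoints. Second, the largest summand $V\subseteq\End(W)$ is dual to the multiplication of polynomials. Because of this, the value on $V$ of the form attached to $f$ is a fixed multiple of $\|f\|^2\Res(f,f^*)$, where the roots of $f^*$ are antipodal to those of $f$ on the Riemann sphere. Third, the factors of this resultant either are positive or occur in complex conjugate pairs, apart from a sign depending only on $m$. The average therefore involves no cancellation.

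The tools are classical. The calculus of matrices with anticommuting entries comes from Rosset's proof \cite{Ro} of the Amitsur--Levitzki theorem; see also Procesi \cite{Pr}. The pairing of $f$ with $f^*$ goes back to Sylvester's treatment \cite{Sy} of Maxwell's poles of a spherical harmonic. To our knowledge, the formula obtained by combining them is new.

\medskip
We do not prove Conjecture \ref{conj} in full. The first step works in every degree, but the second uses that the degree is maximal. For the next summand of $\fsl_n$, which is the one needed for the top degree of the orthogonal Lie algebras, the product of two polynomials is replaced by their Wronskian, and we have no control over the sign of the resulting integrand.

\subsection{Primitive forms}

For endomorphisms $A_1,\dots,A_d$ of a vector space, set
\[
s_d(A_1,\dots,A_d):=\sum_{\sigma\in S_d}\sgn(\sigma)A_{\sigma(1)}\cdots A_{\sigma(d)},
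\qquad \tau_d:=\tr s_d .
\]
We use the following standard facts; see \cite{Ko58,Ko59}.

\begin{enumerate}
\item The exponents of $\fsl_n$ are $1,2,\dots,n-1$, and those of $\fsp_{2\ell}$ are $1,3,\dots,2\ell-1$. In both cases, for each exponent $k$, the primitive forms of degree $2k+1$ form a line, and there is exactly one irreducible submodule of dimension $2k+1$ for a principal $\fsl_2$.
\item For $\fsl_n$ this line is spanned by $\tau_{2k+1}$. The restriction of a primitive form from $\fsl_{2\ell}$ to $\fsp_{2\ell}$ is primitive, possibly zero, since a homomorphism of groups induces a map of Hopf algebras in cohomology.
\item The irreducible representation of $\fsl_2$ of dimension $n$ defines a principal subalgebra of $\fsl_n$, and also of $\fsp_n$ if $n$ is even. All principal subalgebras are conjugate, so it suffices to test Conjecture \ref{conj} on this one.
\end{enumerate}

\subsection{The largest principal summand}\label{setup}

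Fix $m\geq 1$, and let $W$ be the space of complex polynomials $f=\sum_{a=0}^m f_az^a$. It costs nothing to work with arbitrary real weights $w_0,\dots,w_m>0$. We set $y_a:=(-1)^aw_a$, and we define a Hermitian form, a nondegenerate bilinear form and an antilinear map on $W$ by
\[
\langle f,h\rangle:=\sum_{a=0}^m\frac{f_a\overline{h_a}}{w_a},\qquad
(f,g):=\sum_{a=0}^m\frac{f_a\,g_{m-a}}{y_a},\qquad
h^*:=\sum_{a=0}^m(-1)^a\,\overline{h_a}\,z^{m-a}.
\]
They are related by
\begin{equation}\label{herm}
(f,h^*)=\langle f,h\rangle .
\end{equation}
For $0\leq j\leq 2m$, let $T_j\in\End(W)$ be determined by
\begin{equation}\label{defT}
(T_jf,g)=\hbox{the coefficient of $z^j$ in }fg,\qquad f,g\in W.
\end{equation}
Explicitly, $T_jz^k=y_az^a$ with $a=m-j+k$ if $0\leq a\leq m$, and $T_jz^k=0$ otherwise. Let $V$ be the span of $T_0,\dots,T_{2m}$.

We call $w_a=\binom ma$ the \emph{binomial weights}. We let $\SL_2$ act on $W$ through the usual identification with $\Sym^m\C^2$.

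\begin{lemma}\label{topsummand}
For the binomial weights, $V$ is the irreducible $\SL_2$-submodule of $\fsl(W)$ of dimension $2m+1$, and $T_0,\dots,T_{2m}$ is a basis of it.
\end{lemma}

\begin{proof}
By the binomial theorem,
\[
\bigl((u+vz)^m,(u'+v'z)^m\bigr)=(uv'-vu')^m .
\]
Since $m$-th powers span $W$, the bilinear form is $\SL_2$-invariant. It thus gives an equivariant isomorphism $\End(W)\simeq(W\otimes W)^*$. By (\ref{defT}), the space $V$ corresponds to the image of the transpose of the multiplication map $W\otimes W\to\Sym^{2m}\C^2$, and the $T_j$ are the images of the basis dual to the monomials. The multiplication map is equivariant and surjective, so $V$ is irreducible with basis $T_0,\dots,T_{2m}$. The trace is an invariant linear form, and hence vanishes on $V$.
\end{proof}

\section{The integral formula}

\subsection{Statement of Theorem \ref{formula}}

For $f,g\in W$, let $\Res(f,g)$ be the Sylvester determinant, that is, the determinant of
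\begin{equation}\label{sylvester}
g,\ zg,\ \dots,\ z^{m-1}g,\ f,\ zf,\ \dots,\ z^{m-1}f
\end{equation}
in the basis $1,z,\dots,z^{2m-1}$. With this ordering $\Res(z^m,1)=1$, and the classical product formula reads
\begin{equation}\label{product}
\Res(f,g)=f_m^{\,m}\prod_{i=1}^m g(r_i)\qquad\hbox{if }\ f=f_m\prod_{i=1}^m(z-r_i),\ \ f_m\neq0 .
\end{equation}
We set
\[
\rho(f):=(-1)^m\Res(f,f^*).
\]
This is a polynomial of bidegree $(m,m)$ in the coefficients of $f$ and their conjugates.

We denote by $\E$ the average for the standard Gaussian measure on the Hermitian space $W$. Thus $f_0,\dots,f_m$ are independent centered complex Gaussian variables with $\E|f_a|^2=w_a$.

\begin{theorem}\label{formula}
For every $m\geq1$ and all positive weights, we have $\E(\rho)>0$ and
\[
\tau_{2m+1}(T_0,\dots,T_{2m})=(2m+1)\,y_0y_1\cdots y_m\;\E(\rho).
\]
In particular, this number is nonzero and has sign $(-1)^{m(m+1)/2}$.
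\end{theorem}

\begin{proof}[Proof that Theorem \ref{formula} implies Theorem \ref{main}]
Take $m=n-1$ and the binomial weights. By Lemma \ref{topsummand}, Theorem \ref{formula} says that the primitive form $\tau_{2n-1}$ is nonzero on the submodule of $\fsl_n$ of dimension $2n-1$.

The passage to the symplectic case is that of \cite{BK}. Let $n=2\ell$. Since $2\ell-1$ is an exponent of $\fsp_{2\ell}$, this subalgebra contains an irreducible submodule of dimension $4\ell-1$, which is $V$ by uniqueness in $\fsl_{2\ell}$. The restriction of $\tau_{4\ell-1}$ to $\fsp_{2\ell}$ is primitive, and it is nonzero on $\bigwedge^{4\ell-1}V$. It therefore spans the line of primitive forms of this degree, and the conclusion follows.
\end{proof}

The rest of this section is the proof of Theorem \ref{formula}.

\subsection{Step 1: the primitive form as an average}

Let $\Lambda$ be the exterior algebra on generators $\xi_0,\dots,\xi_{2m}$, and set
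\[
\Omega:=\xi_0\xi_1\cdots\xi_{2m},\qquad X:=\sum_{j=0}^{2m}\xi_j\otimes T_j\in\Lambda\otimes\End(W).
\]
We regard $X$ as a matrix with entries in $\Lambda^1$. Expanding the power gives
\begin{equation}\label{trace}
\tr X^{2m+1}=\tau_{2m+1}(T_0,\dots,T_{2m})\,\Omega .
\end{equation}
For $k\geq1$, the entries of $X$ anticommute with those of $X^{2k-1}$. Hence $\tr(X\cdot X^{2k-1})=-\tr(X^{2k-1}\cdot X)$, that is,
\begin{equation}\label{even}
\tr X^{2k}=0 .
\end{equation}
For $f,g\in W$ we define
\begin{align*}
\alpha(f,g)&:=(Xf,g)=\sum_j(T_jf,g)\,\xi_j\in\Lambda^1,\\
\omega(f,g)&:=(X^2f,g)=\sum_{i,j}(T_iT_jf,g)\,\xi_i\xi_j\in\Lambda^2 .
\end{align*}

\begin{proposition}\label{average}
We have
\[
\E\bigl(\alpha(f,f^*)\,\omega(f,f^*)^m\bigr)=m!\,\tr X^{2m+1}.
\]
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_m$ be the coordinates of $f$ in an orthonormal basis. Wick's formula states that
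\[
\E\prod_{i=0}^m\overline{v_{a_i}}\,v_{b_i}=\sum_{\pi}\ \prod_{i=0}^m\delta_{b_i,\,a_{\pi(i)}},
\]
where $\pi$ runs over the permutations of $\{0,\dots,m\}$. It follows that, for matrices $M_0,\dots,M_m$,
\begin{equation}\label{wick}
\E\prod_{i=0}^m\langle M_if,f\rangle
=\sum_{\pi}\ \prod_{(i_1\,\dots\, i_k)\ {\rm cycle\ of}\ \pi}\tr(M_{i_1}\cdots M_{i_k}).
\end{equation}
We apply this to $M_0=X$ and $M_1=\dots=M_m=X^2$. No signs arise, since (\ref{wick}) is linear in each $M_i$ and the entries of $X^2$ are central in $\Lambda$. By (\ref{herm}), the left-hand side is the average in the statement. On the right-hand side, a cycle of length $k$ which does not contain $0$ contributes the factor $\tr X^{2k}$, which vanishes by (\ref{even}). Only the $m!$ cycles of length $m+1$ remain, and each of them contributes $\tr X^{2m+1}$.
\end{proof}

\subsection{Step 2: computation of the integrand}

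\begin{proposition}\label{integrand}
For all $f,g\in W$ we have
\[
\alpha(f,g)\,\omega(f,g)^m=(-1)^m\,m!\;y_0\cdots y_m\;(f,g)\,\Res(f,g)\;\Omega .
\]
\end{proposition}

\begin{proof}
Both sides are polynomial in $f$ and $g$, so we may assume that $g_m\neq0$. We write $\alpha,\omega$ for $\alpha(f,g),\omega(f,g)$, and set $\epsilon:=(-1)^{m(m-1)/2}$.

For a polynomial $h=\sum h_jz^j$ of degree at most $2m$, put $\xi(h):=\sum h_j\xi_j$. Then (\ref{defT}) reads $(Xf,g)=\xi(fg)$. For $0\leq a\leq m$, set
\[
q_a:=\xi(z^ag),\qquad p_a:=\xi(z^{m-a}f).
\]
Expanding either $f$ or $g$ in monomials, we get
\begin{equation}\label{twoalpha}
\alpha=\sum_{a=0}^m f_a\,q_a=\sum_{a=0}^m g_{m-a}\,p_a .
\end{equation}
Every $h\in W$ satisfies $h=\sum_a y_a\,(h,z^{m-a})\,z^a$. Applying this to $h=T_jf$ gives
\[
(T_iT_jf,g)=\sum_a y_a\,(T_iz^a,g)\,(T_jf,z^{m-a}),
\]
so that $\omega=\sum_a y_a\,q_ap_a$. The $m+1$ elements $q_ap_a$ commute and have square zero. Therefore
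\begin{equation}\label{expand}
\alpha\,\omega^m=m!\;y_0\cdots y_m\sum_{b=0}^m\frac{D_b}{y_b},
\qquad\hbox{where}\quad D_b:=\alpha\prod_{a\neq b}q_ap_a .
\end{equation}

We now compute $D_b$. Set $Q:=q_0\cdots q_m$ and $P_b:=\prod_{a\neq b}p_a$, all products being taken in increasing order of the index. Moving the $m$ factors $q_a$ to the left of the factors $p_a$ produces the sign $\epsilon$. By the first expression in (\ref{twoalpha}), we have $\alpha\prod_{a\neq b}q_a=(-1)^bf_bQ$. Thus
\begin{equation}\label{Db}
D_b=\epsilon\,f_b\,(-1)^b\,QP_b .
\end{equation}

The element $QP_0$ is $\Omega$ times the determinant of
\[
g,\ zg,\ \dots,\ z^mg,\ z^{m-1}f,\ \dots,\ zf,\ f
\]
in the basis $1,z,\dots,z^{2m}$. We move $z^mg$ to the last place, which gives the sign $(-1)^m$, and we reverse the order of the $m$ multiples of $f$, which gives the sign $\epsilon$. The only polynomial of degree $2m$ in the list is $z^mg$, with leading coefficient $g_m$, and the others now form the list (\ref{sylvester}). Hence
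\begin{equation}\label{P0}
QP_0=(-1)^m\,\epsilon\,g_m\Res(f,g)\,\Omega .
\end{equation}

The first expression in (\ref{twoalpha}) also shows that $Q\alpha=0$. For $b\geq1$, multiply this equality on the right by $\prod_{a\neq0,b}p_a$, and use the second expression in (\ref{twoalpha}). Only the terms $a=0$ and $a=b$ survive, and we obtain
\[
g_m\,QP_b+(-1)^{b-1}g_{m-b}\,QP_0=0 .
\]
Together with (\ref{P0}), this yields
\[
(-1)^bQP_b=(-1)^m\,\epsilon\,g_{m-b}\Res(f,g)\,\Omega,\qquad 0\leq b\leq m .
\]
By (\ref{Db}), it follows that $D_b=(-1)^mf_b\,g_{m-b}\Res(f,g)\,\Omega$. We conclude by substituting in (\ref{expand}), since $\sum_b f_bg_{m-b}/y_b=(f,g)$.
\end{proof}

\subsection{Step 3: positivity}

\begin{lemma}\label{positive}
The function $\rho$ is real and nonnegative on $W$, and $\rho(z^m)=1$.
\end{lemma}

\begin{proof}
By continuity we may assume that $f=f_m\prod_{i=1}^m(z-r_i)$ with $f_m\neq0$. We have
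\[
f^*(z)=z^m\,\overline{f(-1/\bar z)}=(-1)^m\,\overline{f_m}\prod_{j=1}^m(1+\overline{r_j}\,z).
\]
The product formula (\ref{product}) then gives
\[
\rho(f)=|f_m|^{2m}\prod_{i,j=1}^m(1+r_i\overline{r_j})
=|f_m|^{2m}\prod_{i=1}^m\bigl(1+|r_i|^2\bigr)\prod_{i<j}\bigl|1+r_i\overline{r_j}\bigr|^2 .
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
The Gaussian measure has positive density, so $\E(\rho)>0$ by Lemma \ref{positive}. We take $g=f^*$ in Proposition \ref{integrand}. Since $(f,f^*)=\|f\|^2$, we find
\[
\alpha(f,f^*)\,\omega(f,f^*)^m=m!\;y_0\cdots y_m\,\|f\|^2\rho(f)\,\Omega .
\]
Proposition \ref{average} and (\ref{trace}) now give
\[
\tau_{2m+1}(T_0,\dots,T_{2m})=y_0\cdots y_m\;\E\bigl(\|f\|^2\rho(f)\bigr).
\]
Finally, $\|f\|$ and $f/\|f\|$ are independent, $\rho$ is homogeneous of degree $2m$, and $\E\|f\|^{2k}=(m+k)!/m!$ because $\dim W=m+1$. Thus
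\[
\E\bigl(\|f\|^2\rho(f)\bigr)=\frac{\E\|f\|^{2m+2}}{\E\|f\|^{2m}}\;\E(\rho)=(2m+1)\,\E(\rho).\qedhere
\]
\end{proof}

\begin{remark}
For $m=1$ we have $\rho=|f_0|^2+|f_1|^2$, and for $m=2$ we have
\[
\rho=\bigl(|f_0|^2-|f_2|^2\bigr)^2+\bigl|f_0\overline{f_1}+f_1\overline{f_2}\bigr|^2 .
\]
For the binomial weights the averages are $2$ and $6$. Thus $\tau_3(T_0,T_1,T_2)=-6$ in $\fsl_2$, and $\tau_5(T_0,\dots,T_4)=-60$ in $\fsl_3$.
\end{remark}

\section{Consequences}

In this section we use the binomial weights, and we set
\[
c_m:=\tau_{2m+1}(T_0,\dots,T_{2m}).
\]

\subsection{The cases $\fsl_5$ and $\fsp_8$}

Jia's theorem \cite{Jia} states that, for an odd prime $p\leq 2n-1$, every nonzero primitive $p$-form on $\fsl_n$ is nonzero on the top exterior power of the $p$-dimensional principal summand. We use it only in the next statement.

\begin{corollary}\label{complete}
Conjecture \ref{conj} holds in all degrees for $\fsl_5$ and for $\fsp_8$.
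\end{corollary}

\begin{proof}
The degrees are $3,5,7,9$ for $\fsl_5$, and $3,7,11,15$ for $\fsp_8$. In each list the last degree is covered by Theorem \ref{main}, and the others are prime. For these we apply Jia's theorem to $\fsl_5$ and to $\fsl_8$, and we restrict from $\fsl_8$ to $\fsp_8$ as in the proof of Theorem \ref{main}.
\end{proof}

\subsection{The standard polynomials}

The Amitsur--Levitzki theorem \cite{AL} says that $s_{2n}$ vanishes on $n\times n$ matrices, while $s_{2n-1}$ does not. A subspace on which $s_{2n-1}$ is nonzero has dimension at least $2n-1$. The largest principal summand attains this bound.

\begin{corollary}
With $n=m+1$, we have $s_{2n-1}(T_0,\dots,T_{2m})=(c_m/n)\,{\rm Id}_W\neq0$, and $s_{2n-2}$ defines an isomorphism $\bigwedge^{2n-2}V\to V$.
\end{corollary}

\begin{proof}
The standard polynomials are $\SL_2$-equivariant. The line $\bigwedge^{2m+1}V$ is a trivial module, so its image consists of scalars by Schur's lemma. Taking the trace gives the first assertion.

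The module $\bigwedge^{2m}V\simeq V^*$ is irreducible of dimension $2m+1$, and $V$ is the only such submodule of $\End(W)$. Hence $s_{2m}$ maps $\bigwedge^{2m}V$ to $V$, and this map is either zero or an isomorphism. It is not zero, because
\[
s_{2m+1}(T_0,\dots,T_{2m})=\sum_{j=0}^{2m}(-1)^j\,T_j\,s_{2m}(T_0,\dots,\widehat{T_j},\dots,T_{2m}).\qedhere
\]
\end{proof}

\subsection{A cyclic alternating sum}

\begin{corollary}\label{cyclic}
For every $m\geq1$, the number $c_m$ is a nonzero integer of sign $(-1)^{m(m+1)/2}$. With indices read modulo $2m+1$, we have
\begin{equation}\label{alt}
\sum_{\sigma\in S_{2m+1}}\sgn(\sigma)\prod_{i=0}^{2m}\bigl(x_{\sigma(i+1)}-x_{\sigma(i)}\bigr)^m
=c_m\prod_{0\leq i<j\leq 2m}(x_j-x_i).
\end{equation}
\end{corollary}

\begin{proof}
The matrices of the $T_j$ in the monomial basis have integer entries, so the first assertion follows from Theorem \ref{formula}.

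For $x\in\C$, set $T(x):=\sum_jx^jT_j$. By (\ref{defT}), we have $(T(x)f,g)=f(x)g(x)$. Since $((x-z)^m,g)=g(x)$, this means that $T(x)$ is the rank one operator $f\mapsto f(x)\,(x-z)^m$. It follows that
\[
\tr\bigl(T(x_0)\cdots T(x_{2m})\bigr)=\prod_{i=0}^{2m}(x_{i+1}-x_i)^m .
\]
The left-hand side of (\ref{alt}) is therefore $\tau_{2m+1}(T(x_0),\dots,T(x_{2m}))$. As $\tau_{2m+1}$ is multilinear and alternating, this equals $c_m\det(x_i^{\,j})$, which is the right-hand side.
\end{proof}

\end{document}
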